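# Even and odd $\mathbb Z_2$ spin liquids and non-Abelian topological order in planar Rydberg atom arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rydberg atom arrays are expected to host topological spin liquids, but the existing proofs discard the van der Waals tails and require site-dependent detunings. We prove that the unmodified Rydberg Hamiltonian has gapped topological phases. The atoms form a periodic array in one plane, share one Rabi frequency and one detuning, and interact through the full $1/r^6$ potential. Suitable arrays realize both the even and the odd $\mathbb Z_2$ spin liquid, as well as the quantum double phase of every finite group. The phases survive weak disorder in the positions and laser parameters. The construction binds atoms into multipoles whose couplings can be prescribed at all distances at once.

---

The $\mathbb Z_2$ quantum spin liquid (QSL) [1] is the simplest topologically ordered phase, and the first member of Kitaev's family of quantum doubles [2]. It has been proposed for Rydberg atoms on the kagome and ruby lattices [3,4], and its signatures have been seen in dynamically prepared states [5]. Samajdar, Joshi, Teng, and Sachdev [6] rewrote the Rydberg Hamiltonian as a $\mathbb Z_2$ gauge theory with matter. They predicted two classes of QSL, even and odd, distinguished by the action of translations. Their analysis uses mean-field theory with truncated interactions, and it leaves open whether either class is ever the true ground state.

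The main obstacle is the tail of the interaction, which competes with the weak resonances that stabilize the liquid. Numerics on cylinders support a QSL on an elongated ruby lattice [4], but calculations for the experimental geometry find that the tails remove it [5,7].

The strongest rigorous results concern blockade models. Maier, Büchler, and Lang constructed one with toric-code order [8], Büchler *et al.* extended it to all quantum doubles [9], and Fell *et al.* proved that these models are gapped [10]. There the interaction is constant on the edges of a designed graph and zero elsewhere, and the detuning varies between sites. The proofs use exact local symmetries, which van der Waals interactions break.

In this article, we remove these idealizations. We show that the atomic positions alone can place the Rydberg Hamiltonian in either of the two QSL phases of Ref. [6], or in any quantum double phase. To our knowledge, this is the first proof of topological order for this Hamiltonian. Our arrays have large unit cells, and we make no claim about the undecorated kagome or ruby lattice.

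*Model.—* We study the Fendley–Sengupta–Sachdev Hamiltonian [11] with van der Waals interactions,

$$
H_{\rm FSS}=\sum_\ell\Big[\frac\Omega2X_\ell-\delta N_\ell\Big]+\frac{V_0}2\sum_{\ell\ne\ell'}K(\mathbf r_\ell-\mathbf r_{\ell'})N_\ell N_{\ell'},\qquad K(\mathbf r)=|\mathbf r|^{-6}. \tag{1}
$$

Here $X_\ell,Z_\ell$ are Pauli matrices and $N_\ell=(1+Z_\ell)/2$. The positions $\mathbf r_\ell\in\mathbb R^2$ are periodic under a triangular lattice $\Lambda$ of unit spacing, with finitely many atoms per cell.

The cells $i$ form an $L_1\times L_2$ torus with $L\le L_1,L_2\le2L$, and interactions are summed over periodic images. Distances between cells use the maximum norm in lattice coordinates.

*Emergent gauge theory.—* Fix a nontrivial finite group $G$ and a central element $\eta$. Consider the honeycomb lattice whose hexagons are centered on $\Lambda$. As in Refs. [8,9], we place $|G|$ qubits on each oriented link, labeled by the elements of $G$. Each of these qubits will be a cluster of atoms.

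A link is *valid* if exactly one of its qubits is excited, and it then carries the corresponding group element. Set $Q_i=0$ if all six links of hexagon $i$ are valid and their oriented product is $\eta$. Otherwise set $Q_i=1$. The gauge transformation $A_v(g)$ at a honeycomb vertex $v$ permutes the qubits within each of its three links, by left multiplication by $g$ on outgoing links and right multiplication by $g^{-1}$ on incoming ones. With $B_v=|G|^{-1}\sum_gA_v(g)$, define

$$
H_G=\Delta\Big(\sum_iQ_i-\xi\sum_aX_a\Big),\qquad \Delta=\frac1{a_0|G|\xi^6}, \tag{2}
$$

$$
H_0=\Delta\sum_iQ_i+\sum_v(1-B_v). \tag{3}
$$

The index $a$ runs over all link qubits, and the number $a_0>0$ is given in Eq. (S6).

$H_0$ is Kitaev's commuting-projector model with background flux $\eta$. When $\eta^{L_1L_2}=1$, it has $d_G$ ground states, where $d_G$ counts commuting pairs in $G$ up to conjugation. For $G=\mathbb Z_2$ we have $d_G=4$. The choices $\eta=+1$ and $\eta=-1$ then give the even and odd gauge theories of Ref. [6], with $\Lambda$ as their "$i$-lattice."

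**Theorem.** *For every $G$ and $\eta$ there are a periodic planar array and constants $\Omega,\delta,V_0,\xi,c>0$ with the following properties on all sufficiently large tori with $\eta^{L_1L_2}=1$.*

*(i) The lowest $d_G$ eigenvalues of $H_{\rm FSS}$ lie within $e^{-cL}$ of one another. All others lie at least $c$ above them.*

*(ii) Any operator $O$ on at most $cL$ atoms, projected onto this multiplet, is a scalar up to an error $e^{-cL}\|O\|$.*

*(iii) A translation-invariant path joins $H_{\rm FSS}$ to $H_G$ plus decoupled polarized qubits, and a further path joins $H_G$ to $H_0$. Property (i) holds along both, and all interactions are few-body and decay at least as $r^{-6}$.*

*(iv) Properties (i) and (ii) persist when the position, Rabi frequency, and detuning of each atom are changed arbitrarily within a small tolerance independent of $L$.*

*Control of the errors.—* Effective Hamiltonians have extensive errors. In our construction, some errors are large even locally, in states where a high-energy degree of freedom is excited. We therefore measure errors against the local energy.

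Let $F=\sum_iF_i$ with $F_i\ge0$. We call $E$ *$(\kappa,\varepsilon)$-small relative to $F$* if $E=\sum_\alpha E_\alpha$, with each $E_\alpha$ Hermitian and supported on a nonempty set $S_\alpha$ of cells, and

$$
\pm E_\alpha\le u_\alpha^2\Big(1+\sum_{i\in S_\alpha}F_i\Big),\qquad \max_i\sum_{\alpha:\,i\in S_\alpha}e^{\kappa|S_\alpha|}u_\alpha\le\varepsilon \tag{4}
$$

for some numbers $u_\alpha>0$. The sets $S_\alpha$ need not be connected. A weak $r^{-6}$ interaction qualifies because $r^{-3}$ is summable in two dimensions.

The values of $\varepsilon$ add when errors are added. A circuit of range $\rho$ enlarges supports by a factor of at most $n=(2\rho+1)^2$. If it commutes with all $F_i$, it therefore maps $(n\kappa,\varepsilon/n)$-small errors to $(\kappa,\varepsilon)$-small ones.

The theorem rests on three statements, proved in Secs. SI–SIII of the Supplemental Material.

**Proposition 1.** *Let $H'=H_{\rm diag}-\sum_a\Gamma_aX_a$ be periodic, with $H_{\rm diag}$ diagonal and of finite range, and all $\Gamma_a>0$. For every $\kappa,\varepsilon>0$ there are a Hamiltonian (1) and a translation-invariant finite-depth circuit $U$ such that, on all large tori,*

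$$
UH_{\rm FSS}U^\dagger=\text{const}+H'+D+E. \tag{5}
$$

*Here $D$ contains one rank-one projector, with coefficient at least $1$, for each remaining qubit ("ancilla"). The error $E$ is $(\kappa,\varepsilon)$-small relative to $D$.*

**Proposition 2.** *For every $\kappa,\varepsilon>0$ and all sufficiently small $\xi$, there is a finite-depth circuit $U_G$ with $U_GH_GU_G^\dagger=\text{const}+H_0+E_G$, where $E_G$ is $(\kappa,\varepsilon)$-small relative to $H_0$. Its range is independent of $\xi$, and its gates tend to the identity as $\xi\to0$.*

**Proposition 3.** *There are absolute constants $\kappa_0,\varepsilon_0,c_0>0$ with the following property. If $\Delta\ge1$ and $E$ is $(\kappa_0,\varepsilon_0)$-small relative to $H_0+D$, then $H_0+D+E$ satisfies (i) with $c=c_0$ for large $L$.*

The threshold $\varepsilon_0$ does not depend on the number or the energies of the ancillas. This allows us to choose the array last.

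*Proof of the theorem.—* First fix $\xi$ so that Proposition 2 holds with $(\kappa_0,\varepsilon_0/3)$ for this and all smaller values. Then apply Proposition 1 to $H'=H_G$. Since $U_G$ does not touch the ancillas, we can choose the precision so that $U_GEU_G^\dagger$ is also $(\kappa_0,\varepsilon_0/3)$-small. Proposition 3 gives (i).

The bounds remain valid as we scale $E$, and then $E_G$, to zero. Both circuits can be deformed to the identity, and $U$ can be deformed through translation-invariant circuits (Sec. SI). This gives (iii).

Changing each atom's parameters by at most $\varepsilon'$ changes each term of Eq. (1) by $O(\varepsilon')(1+r)^{-6}$. For small $\varepsilon'$, this perturbation is $(\kappa_0,\varepsilon_0/6)$-small after conjugation by $U_GU$. Hence (i) persists.

Finally, take a Hermitian $O$ of norm one on at most $cL$ atoms, and add $\mu O$ with $\mu=e^{-c_0L/2}$. For small $c$, this term fits within the remaining allowance of $\varepsilon_0/6$, so the multiplet still has width at most $e^{-c_0L}$. Let $\Pi$ project onto the multiplet at $\mu=0$. First-order perturbation theory has error $O(\mu^2)$, so the eigenvalues of $\mu\Pi O\Pi$ on the multiplet have spread $O(e^{-c_0L})$. Dividing by $\mu$ proves (ii) and completes (iv). ∎

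*Even and odd spin liquids.—* Crystal momenta distinguish the two $\mathbb Z_2$ phases [12]. Take $L_1$ odd and $L_2$ even. The four ground states of $H_0$ are uniform superpositions of configurations, labeled by the products $(z_1,z_2)$ of link variables along the two cycles.

Translation $T_2$ in the second direction moves the first cycle across $L_1$ hexagons. Therefore

$$
T_2|z_1,z_2\rangle=|\eta^{L_1}z_1,z_2\rangle. \tag{6}
$$

Its eigenvalues are $(1,1,1,1)$ for $\eta=1$ and $(1,1,-1,-1)$ for $\eta=-1$.

These discrete eigenvalues cannot change along a gapped translation-invariant path. Follow (iii) to $H_G$, and then send $\xi\to0$ on the fixed torus. By Propositions 2 and 3, the gap stays open and the multiplet converges to that of $H_0$. The two Rydberg arrays thus have exactly the momenta given by Eq. (6), and they realize distinct phases in the presence of translation symmetry.

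*Discussion and outlook.—* Both classes of QSL predicted in Ref. [6] occur as stable ground-state phases of Eq. (1). So do non-Abelian phases, beginning with $G=S_3$. Neither van der Waals tails, planarity, nor global driving rules out any of them.

The result is an existence theorem. The arrays contain a hierarchy of distances, and the gap and disorder tolerance are tiny on the scale of the bare parameters. We have not estimated them, and we do not expect these particular arrays to be practical. Finding a small unit cell with a provable gap remains open.

---

# Supplemental Material

## SI. ISING MODELS FROM RYDBERG ARRAYS

In this section, we prove Proposition 1. Call a periodic Hamiltonian $H'$ *realizable* if Eq. (5) can be satisfied for every $\kappa,\varepsilon$. Call it a *limit* of a family of models if the same holds with members of that family in place of $H_{\rm FSS}$.

A limit of realizable models is realizable. To see this, first choose the member of the family and its circuit. Then realize that member precisely enough that its error remains small after conjugation by this circuit, which does not touch the newly added ancillas.

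Every circuit layer below is generated by a periodic sum of commuting local terms, so it can be deformed to the identity while preserving translations. Couplings of a bounded cluster to its own periodic images are $O(L^{-6})$, and we absorb them into $E$. We reverse the sign of $\Omega$ at the outset by conjugating with $\prod_\ell Z_\ell$.

### A. Locking two spins

We need one inequality. Suppose $R$ is Hermitian, $P$ is a projector with $PRP=0$, and $F\ge\Delta(1-P)$. Writing $R=R(1-P)+(1-P)RP$ gives

$$
|\langle\psi|R|\psi\rangle|\le2\|R\|\,\|\psi\|\,\|(1-P)\psi\|,
$$

and hence

$$
\pm R\le\|R\|\,\Delta^{-1/2}(1+F). \tag{S1}
$$

**Lemma 1.** *Let a periodic model contain disjoint pairs of spins, each within one cell, with pair Hamiltonians*

$$
JZ_1Z_2-\Gamma(X_1+X_2),\qquad \Gamma^2=t(|J|+t).
$$

*Let its other terms be transverse fields on unpaired spins, and diagonal one- and two-spin terms bounded by $w(1+r)^{-6}$ with $w\ge1$. Replace each pair by one spin with field $-tX$, setting $Z_1=Z$ and $Z_2=-\operatorname{sgn}(J)Z$. For fixed values of $t$ and a fixed number of spins per cell, the error in the sense of Eq. (5) tends to zero with $w/\sqrt{\min|J|}$.*

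*Proof.* By flipping spin 2, we may assume $J>0$. Introduce the two sets of Pauli operators

$$
Z=Z_1,\quad X=X_1X_2,\qquad Z'=-Z_1Z_2,\quad X'=X_2.
$$

The pair Hamiltonian is $-JZ'-\Gamma(1+X)X'$. Since $\sqrt{J^2+4\Gamma^2}=J+2t$, a rotation of the primed spin controlled by $X$ brings it to

$$
-J-t-tX+2JQ'+2t(1+X)Q',\qquad Q'=(1-Z')/2.
$$

We put $2JQ'$ into $D$. The last term has relative size $O(1/J)$.

The rotation is $1+O(J^{-1/2})$, so it changes each remaining diagonal term by a fraction $O(J^{-1/2})$. By Eq. (S1), setting $Z'=1$ in these terms produces a relative error of the same order. Thus Eq. (4) holds with $u_\alpha^2=O(w/\sqrt{\min|J|})(1+r)^{-6}$. ∎

### B. Dipoles

Place spins periodically at distinct points $\mathbf x_a$. Give each a nonzero real polynomial $p_a$ in two variables, with no constant term. These data define a *multipole model*,

$$
H=\sum_a(h_aZ_a-\Gamma_aX_a)+\sum_{a<b}J_{ab}Z_aZ_b,\qquad J_{ab}=p_a(\nabla)p_b(-\nabla)K(\mathbf x_a-\mathbf x_b). \tag{S2}
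$$

We first realize the case $p_a(\nabla)=p_0\,\mathbf e_a\cdot\nabla$ and $\Gamma_a=t$. The constants $p_0,t>0$ are common to all spins, while the unit vectors $\mathbf e_a$ and the fields $h_a$ are arbitrary.

For each spin, place two atoms at $\mathbf x_a\pm s\mathbf e_a/2$. Place a third, control atom at distance $r_0$ from $\mathbf x_a$, at an angle $\theta_a\in[0,\pi]$ from $\mathbf e_a$. The use of extra atoms in place of local detunings follows Ref. [13]. Choose

$$
V_0=\frac{4p_0^2}{s^2},\qquad \delta=\frac{V_0}{2s^6},\qquad \frac{\Omega^2}4=t\Big(\frac\delta2+t\Big). \tag{S3}
$$

The diagonal energy of a pair is

$$
-\delta(N_1+N_2)+2\delta N_1N_2=\frac\delta2(Z_1Z_2-1).
$$

Lemma 1 applies as $s\to0$, with $J\propto s^{-8}$ and $w=O(s^{-2})$. A rotation by $O(\Omega/\delta)=O(J^{-1/2})$ turns each control atom into an ancilla with energy at least $\delta$. The same estimates therefore allow us to set its occupation to one.

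The paired atoms now have occupations $(1\pm Z_a)/2$. Their couplings equal those of Eq. (S2) up to $O(s^2)(1+r)^{-6}$. The constant parts of all occupations produce the fields

$$
h_a(\boldsymbol\theta)=\frac{V_0s}2\big[6r_0^{-7}\cos\theta_a+O(1)\big].
$$

The first term comes from the spin's own control atom. The $O(1)$ bound is independent of small $r_0$ once $s$ is small enough.

Fix $r_0$ so that the first term dominates at $\theta_a=0,\pi$. As $s\to0$, $h_a(\boldsymbol\theta)$ tends to $+\infty$ on the face $\theta_a=0$ and to $-\infty$ on the face $\theta_a=\pi$. The Poincaré–Miranda theorem states that a continuous map on a cube has a zero if each component has opposite signs on the corresponding pair of faces. It supplies angles that give all the required $h_a$ exactly.

### C. Arbitrary multipoles

**Lemma 2.** *Every multipole model with $\Gamma_a>0$ is realizable.*

*Proof.* We begin with a sign property. Let $p,p'$ be nonzero homogeneous polynomials, and suppose $p'(\nabla)$ has a real linear factor $\mathbf n\cdot\nabla$. Then

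$$
f=p(\nabla)p'(-\nabla)K\quad\text{takes both signs on the unit circle.} \tag{S4}
$$

Indeed, $K=z^{-3}\bar z^{-3}$ in complex coordinates. Its derivatives $\partial^j\bar\partial^kK$ are nonzero multiples of the linearly independent functions $z^{-3-j}\bar z^{-3-k}$, so $f\not\equiv0$. Moreover, $f$ integrates to zero along every line parallel to $\mathbf n$ that misses the origin. It therefore takes both signs, and homogeneity gives (S4).

Call a set of polynomials, closed under nonzero real multiples, *available* if every model (S2) built from it with $\Gamma_a>0$ is realizable. We enlarge such a set in three steps, always putting $h_a$ on the first spin of a pair.

*Linear forms.* Choose $p_0$ large enough that each desired dipole vector is a sum of two vectors of length $p_0$. Separate these two dipoles by $s_a$ in a direction where their coupling is negative, using (S4). Take the common transverse field $\Gamma$ of Sec. SI B to infinity, and fix each $s_a$ by $\Gamma^2=\Gamma_a(|J|+\Gamma_a)$. Then $s_a\to0$ and $w=O(1)$. By Lemma 1, the nonzero linear forms are available.

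*Derivatives.* Suppose an available set contains a product $p$ of $n\ge1$ linear forms. By (S4) with $p'=p$, there is a nonempty open set of directions $\mathbf e$ with $f(\mathbf e)>0$. Put spins with polynomial $p/s$ at $\mathbf x+s\mathbf e$ and at $\mathbf x$, with the transverse fields required by Lemma 1. Then $J=f(\mathbf e)s^{-8-2n}$ and $w=O(s^{-2})$. The spins lock antiparallel, and their difference quotient converges to $(\mathbf e\cdot\nabla)p(\nabla)$. We may add its multiples to the set.

*Sums.* Suppose an available set contains $p$ and $p'$, where $p'$ is a product of linear forms and $p+p'\ne0$. Apply (S4) to $p'$ and the top-degree part of $p$, and choose $\mathbf e$ with $f(\mathbf e)<0$. At separation $s\mathbf e$ we have $J\to-\infty$ and $w=O(1)$. The spins lock parallel, so we may add the multiples of $p+p'$.

In each step, the couplings converge with error $o(1)(1+r)^{-6}$. An open set of directions spans the plane. By induction, the products obtained from derivative steps therefore span the homogeneous polynomials of every positive degree. Finitely many sum steps then give any finite list of $p_a$. ∎

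### D. Cancellation of the tails

**Lemma 3.** *Let $J'_{ab}$ be periodic couplings that vanish unless $|\mathbf x_a-\mathbf x_b|<1/4$. For every $\varepsilon'>0$ there are periodic multipoles such that, for all $a\ne b$,*

$$
|J_{ab}-J'_{ab}|\le\varepsilon'(1+|\mathbf x_a-\mathbf x_b|)^{-6}.
$$

*Hence the transverse-field Ising model with couplings $J'$ and arbitrary $h_a$ and $\Gamma_a>0$ is realizable.*

*Proof.* We use a duality argument of Runge type. Choose $R\in(1/4,1/2)$ different from every distance between spins. On real polynomials without constant term, define

$$
\|p\|=\sum_{j,k}|p_{jk}|\,j!\,k!\,R^{-j-k},\qquad p(\nabla)=\sum_{j,k}p_{jk}\partial^j\bar\partial^k. \tag{S5}
$$

Choose the polynomials one sublattice at a time. When choosing $p=p_a$, we must control its couplings to its own translates and to the spins $b$ already assigned. We apply Cauchy's estimates with $z$ and $\bar z$ treated as independent variables.

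For a translate by a nonzero $\mathbf x\in\Lambda$, the coupling is at most $\|p\|^2(|\mathbf x|-2R)^{-6}$.

For an assigned spin farther away than $R$, the coupling is at most $C\|p\|\,|\mathbf x_a-\mathbf x_b|^{-6}$. The constant $C$ depends only on the positions and the earlier choices.

There remain finitely many assigned spins closer than $R$. We claim that their couplings can take any prescribed values with $\|p\|$ arbitrarily small. Otherwise, the image of the unit ball under the linear map $p\mapsto(J_{ab})_b$ would be a proper symmetric convex set. Some nontrivial combination $\sum_bc_bJ_{ab}$ would then be bounded on the ball. Thus

$$
\Phi(\mathbf x)=\sum_bc_b\,p_b(-\nabla)K(\mathbf x-\mathbf x_b)
$$

would satisfy $|\partial^j\bar\partial^k\Phi(\mathbf x_a)|\le C'j!\,k!\,R^{-j-k}$ for all $j+k\ge1$.

Its Taylor series would converge throughout the open disk of radius $R$ about $\mathbf x_a$. By analytic continuation, the series would equal $\Phi$ on this disk with the points $\mathbf x_b$ removed. But $\Phi$ is unbounded near every $\mathbf x_b$ with $c_b\ne0$. This contradiction proves the claim.

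We can therefore match all the near couplings while making all the others as small as required. If the solution is $p=0$, we replace it by a sufficiently small nonzero polynomial. ∎

### E. Long bonds and multispin terms

The remaining steps use mediator gadgets of the kind developed in Ref. [14]. Let $M$ be a fixed diagonal operator on finitely many spins. Add, periodically, a spin with Hamiltonian

$$
-\Gamma X'+(\beta\Gamma+\lambda M)Z',\qquad \beta\in\{0,\pm1\}.
$$

A rotation controlled by $M$ brings this to

$$
-\Gamma\,\phi(\beta+\lambda M/\Gamma)\,(1-2Q'),\qquad \phi(y)=\sqrt{1+y^2}.
$$

These rotations commute with one another and with all diagonal terms on the original spins, however large. They change the fixed transverse fields by local terms of size $O(\lambda/\Gamma)$. We put $2\Gamma\phi(\beta)Q'$ into $D$, with relative error $O(\lambda/\Gamma)$. As $\Gamma\to\infty$ with $\lambda/\Gamma\to0$, the only surviving effect is to add $-\Gamma\phi(\beta+\lambda M/\Gamma)$.

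*Long bonds.* Take $\beta=0$, $M=Z_a\mp Z_b$, and $\lambda^2/\Gamma=|J|$. The added term is $\text{const}\pm|J|Z_aZ_b+o(1)$. Placing the mediator near the midpoint roughly halves the bond length. After finitely many rounds, Lemma 3 applies. Hence Proposition 1 holds whenever $H_{\rm diag}$ has at most two-spin terms.

*Multispin terms.* Write a $k$-spin term, with $k\ge3$, as $JZ_aZ_bZ_A$, where $Z_A$ is a product over $k-2$ spins. Take $M=Z_a+Z_b+Z_A$ and $\beta=\operatorname{sgn}J$. Since $M^3=7M+6Z_aZ_bZ_A$, the cubic Taylor term contributes

$$
3\beta\,2^{-5/2}\,\frac{\lambda^3}{\Gamma^2}\,Z_aZ_bZ_A.
$$

Choose $\lambda\propto\Gamma^{2/3}$ so that this coefficient is $J$. The Taylor remainder is $O(\lambda^4/\Gamma^3)$, which tends to zero. All other terms through third order involve at most $k-1$ spins, and we cancel them with diagonal counterterms. The couplings to the mediator also involve at most $k-1$ spins. Induction on $k$ completes the proof of Proposition 1. ∎

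## SII. DECONFINED PHASE OF THE GAUGE THEORY

Because $\eta^{L_1L_2}=1$, we can assign powers of $\eta$ to the links so that their product around every hexagon is $\eta$. Relabeling the link qubits accordingly reduces everything in this section to $\eta=1$.

We call a configuration *flat* on a set of hexagons if $Q_i=0$ there. All flat configurations on a rectangle of cells are gauge equivalent to the trivial one. In particular, each extends to a flat configuration on the torus. We assign every link and vertex, periodically, to an adjacent hexagon.

### A. Effective Hamiltonian

We use a circuit version of the local Schrieffer–Wolff transformation [15]. Let $\mathcal N=\sum_iQ_i$. A local Hermitian operator $y$ decomposes into local components $y_n$ with $[\mathcal N,y_n]=ny_n$. Conjugation by the gate

$$
\exp\Big(\xi^j\sum_{n\ne0}y_n/n\Big)
$$

removes the components with $n\ne0$ from a term $\xi^jy$, up to higher orders.

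Apply these gates to all terms, successively for $j=1,\dots,6$. Each gate overlaps boundedly many others, so they can be arranged in a circuit $U_G$ of bounded depth. Taylor's theorem for each conjugated local term gives

$$
U_GH_GU_G^\dagger=\Delta\Big(\mathcal N+\sum_{j=1}^6\xi^jW_j+\xi^7W_7(\xi)\Big).
$$

Every $W_j$ is a sum of local terms whose norms, ranges, and number per cell are uniformly bounded. For $j\le6$, each term $y$ of $W_j$ is gauge invariant, commutes with $\mathcal N$, and flips at most $j$ qubits. The remainder has local strength $\Delta\xi^7=O(\xi)$.

Let $P_y$ impose flatness on a rectangle containing the support of $y$ well in its interior. It commutes with $y$. The part $\Delta\xi^jy(1-P_y)$ is bounded by $\xi^j\|y\|\,\Delta\sum Q_i$, with the sum over this rectangle, so its relative size is $O(\xi)$.

Consider next $yP_y$. Its diagonal part is a constant times $P_y$, by gauge invariance. Replacing $P_y$ by $1$ in this part again costs a relative error $O(\xi)$.

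An off-diagonal element of $yP_y$ changes at most three links, since changing a valid link takes two flips. Flatness forbids a hexagon from containing exactly one changed link. The changed links must therefore be the three links at one vertex $v$. Restoring one of them by a gauge transformation at $v$ leaves at most two changed links, and hence none. Thus off-diagonal elements occur only for $j=6$, and they take a configuration $\sigma$ to $A_v(g)\sigma$.

We now compute their total amplitude. On a fixed torus, the restriction of $\sum_{j\le6}\xi^jW_j$ to $\ker\mathcal N$ agrees through sixth order with ordinary degenerate perturbation theory, up to a unitary $1+O(\xi)$. All lower orders are scalars, so this unitary does not affect the sixth order. For $g\ne1$ and flat $\sigma$, we obtain

$$
\langle A_v(g)\sigma|W_6|\sigma\rangle=-a_0,\qquad a_0=\sum_{\text{orders of the six flips}}\ \prod_{n=1}^5\frac1{\mathcal N_n}. \tag{S6}
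$$

Here $\mathcal N_n$ is the value of $\mathcal N$ after $n$ flips. A hexagon at $v$ is satisfied exactly when its two links at $v$ are both untouched or both fully updated. Hence $\mathcal N_n\ge1$, and $a_0>0$ is independent of $g$ and $\sigma$.

Collect the off-diagonal elements belonging to $v$ into a local Hermitian operator $Y_v$. Locally flat configurations extend to the torus, so Eq. (S6) shows that $Y_v+a_0\sum_{g\ne1}A_v(g)$ vanishes between states that are flat on a large enough rectangle around $v$. By Eq. (S1), and since $\Delta\xi^6a_0|G|=1$,

$$
\Delta\xi^6Y_v=\text{const}-B_v
$$

up to a relative error $O(\Delta^{-1/2})$. All the errors have bounded range and vanish as $\xi\to0$. This proves Proposition 2. ∎

### B. Local properties of the solvable model

Write $H_0+D=\sum_iF_i$ by grouping the terms of each cell. The $F_i$ commute, and each is supported within distance $1$ of $i$. If $P_i$ projects onto $\ker F_i$, then $F_i\ge1-P_i$. For a set of cells $b$, write $P_b=\prod_{i\in b}P_i$.

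**(A)** *Let $b$ be a rectangle with sides at most $L/2$. If $O$ is supported at distance at least $5$ from its complement, then $P_bOP_b=\omega(O)P_b$ for a scalar $\omega(O)$.*

This is the local topological order of quantum doubles [16]; we include the argument. We may compress $O$ to valid links and unexcited ancillas, and average it over gauge transformations. Neither step changes $P_bOP_b$.

Suppose $\sigma,\sigma'$ are flat on $b$ and agree outside the support of $O$. They are gauge equivalent on $b$, by a transformation that fixes $\sigma$ on a connected annulus surrounding that support. After composing with a transformation that fixes $\sigma$ on all of $b$, we can take it to be trivial on the annulus. Hence $\psi(\sigma')=\psi(\sigma)$ whenever $\psi=P_b\psi$.

For $\sigma$ flat on $b$, it follows that

$$
(O\psi)(\sigma)=\psi(\sigma)\sum_{\sigma'\text{ flat on }b}O(\sigma,\sigma').
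$$

The last sum is gauge invariant and therefore constant. This proves (A).

**(B)** *There is a $q$, independent of $L$, such that $\operatorname{rank}\prod_{i\notin S}P_i\le q^{1+|S|}$ for every set of cells $S$.*

The rank counts configurations that are flat and have no excited ancillas outside $S$, modulo gauge transformations outside $S$. Allowing gauge transformations in $S$ changes the count by a factor of at most $|G|^{2|S|}$. Recording the ancillas in $S$ and the links that may be invalid costs another factor $e^{O(|S|)}$.

Now replace invalid links by the identity and fix the gauge on a spanning tree. The configuration is determined by two further links and the products around the hexagons, as one sees by removing leaves of a dual spanning tree. These data have at most $|G|^{2+|S|}$ values. This proves (B).

## SIII. STABILITY OF THE GAP

Stability of topological order is known for local perturbations [17], and for long-range perturbations of Ising and stabilizer models [18]. We need to combine long-range terms, relative bounds, and non-Abelian order, so we give a direct proof. It uses Yarotsky's treatment of relatively bounded terms [19] and a size-dependent grouping in the spirit of Ref. [20].

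Let $H=\sum_iF_i+E$, with $E$ as in Proposition 3. We expand $\operatorname{Tr}e^{-m\tau H}$ for integers $m\in[L,3L]$. The absolute constants $\tau$, $\kappa_0$, and $\varepsilon_0\le1/\tau\le1$ are fixed in Sec. SIII D.

### A. Expansion in imaginary time

For a set $I$ of perturbation labels, let $Y(I)$ consist of the cells within distance $1$ of $\bigcup_{\alpha\in I}S_\alpha$. Define

$$
T_I=\sum_{I'\subset I}(-1)^{|I\setminus I'|}\exp\Big[-\tau\Big(\sum_{i\in Y(I)}F_i+\sum_{\alpha\in I'}E_\alpha\Big)\Big].
$$

Inclusion–exclusion, together with $e^{-\tau F_i}=P_i+e^{-\tau F_i}(1-P_i)$, gives

$$
e^{-\tau H}=\sum_I\ \sum_{S\cap Y(I)=\emptyset}T_I\prod_{i\in S}e^{-\tau F_i}(1-P_i)\prod_{i\notin S\cup Y(I)}P_i. \tag{S7}
$$

To bound $T_I$, replace each $E_\alpha$ by $z_\alpha E_\alpha$, with complex $|z_\alpha|\le1/u_\alpha$. By Eq. (4), the operator in parentheses then has Hermitian part at least $-\sum_{\alpha\in I}u_\alpha$. Thus $\|T_I\|\le(2e)^{|I|}$ on this polydisk. Since $T_I$ vanishes whenever one $z_\alpha$ does, the Schwarz lemma gives

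$$
\|T_I\|\le\prod_{\alpha\in I}6u_\alpha. \tag{S8}
$$

Insert Eq. (S7) at each of the $m$ times. A term in the trace is specified by a set of *events* on the three-dimensional spacetime torus:

- An event $(\alpha,t)$ occupies $Y(\{\alpha\})\times\{t\}$ and has activity $6u_\alpha$.
- An event $(i,t)$, for $i\in S$, occupies one spacetime cell and has activity $e^{-\tau}$.

### B. Blocks and polymers

Set $r=20$. Call two sets $A,A'$ of spacetime cells *adjacent* if their projections on each of the three axes are within distance $r$, and

$$
\operatorname{dist}(A,A')\le r\min(|A|,|A'|).
$$

Start with the occupied cells as singletons, and merge adjacent sets until no adjacent pair remains. Call the resulting sets *blocks*.

Adjacency is preserved when sets are enlarged. By induction, every stage of the merging therefore refines any partition without adjacent pairs. Hence the blocks do not depend on the order of merging.

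A block of $n$ cells has two properties. First, each of its projections is connected by steps of length at most $r$, so it lies in an arc of length at most $r(n-1)$. Second, the block has a spanning tree whose edge lengths $d_j$ satisfy

$$
\prod_jd_j\le(2r)^{n-1}/n. \tag{S9}
$$

Both properties follow by induction. For Eq. (S9), merging sets of sizes $n_1\ge n_2$ adds an edge of length at most $rn_2$. The product is then at most $r(2r)^{n-2}/n_1$, and $n\le2n_1$.

Connect two events when they meet a common block, and call the connected components *polymers*. For a polymer $\gamma$, let $|\gamma|$ be its number of cells and $\hat w(\gamma)$ the product of its activities. Two polymers are *compatible* if no block of one is adjacent to a block of the other. Terms in the trace correspond exactly to families of pairwise compatible polymers.

We call a block or polymer *small* if it has fewer than $n_0=L/(8r)$ cells, and *large* otherwise.

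### C. Factorization

At a given time, distinct blocks are more than $r$ apart. Hence $T_I$ factorizes over polymers. Expand each factor as a sum of tensor products over its blocks. We use this expansion only for an algebraic identity, so its number of terms is irrelevant. Each block then carries operators supported within distance $1$ of its cells, and every unoccupied spacetime cell carries $P_i$.

Take a smallest block $A$, and suppose it is small. Enlarge its bounding box by $10$ in every direction. Each point of the enlarged box lies within $r|A|$ of $A$, and each of its coordinates lies within $r$ of the corresponding projection of $A$. Any other block meeting this box would be adjacent to $A$. The box therefore meets no other block.

Let $b$ be the spatial bounding rectangle of $A$ enlarged by $8$. During the time interval of the box, the operators of $A$ and the projectors $P_i$ with $i\in b$ commute with all other factors. Their time-ordered product begins and ends with $P_b$. It equals $P_bOP_b$, with $O$ supported within distance $3$ of the bounding rectangle, because the more distant projectors can be absorbed into $P_b$.

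By (A), we can delete the block and multiply by a scalar that depends only on its own operators. Repeat this for all small blocks in order of increasing size, and then resum the tensor products. The contribution of a compatible family becomes

$$
\mathcal Z(\mathcal L)\prod_{\gamma\text{ small}}w(\gamma),\qquad w(\gamma)=\mathcal Z(\{\gamma\})/d_G. \tag{S10}
$$

Here $\mathcal L$ is its subfamily of large polymers, and $\mathcal Z$ denotes the trace with only the indicated polymers present. In particular, $\mathcal Z(\emptyset)=d_G$.

A small polymer misses some time slice, which carries a projector of rank $d_G$. Therefore $|w(\gamma)|\le\hat w(\gamma)$.

If $\mathcal L$ occupies $n$ cells, some time slice contains at most $n/m$ of them. For $m\ge\ln q$, property (B) gives

$$
|\mathcal Z(\mathcal L)|\le q\prod_{\gamma\in\mathcal L}\hat w(\gamma)e^{|\gamma|}. \tag{S11}
$$

### D. Convergence

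Join the events of a polymer by using overlaps and the edges of the block trees. By Eq. (S9), they have a spanning tree with

$$
\prod_{\rm edges}(1+d)^4\le(4r)^{4|\gamma|},
$$

where $d$ is the distance between the two events joined.

Let an event $\mathsf e$ have activity $a_{\mathsf e}$ and occupy $|\mathsf e|$ cells. With $k=5+4\ln(4r)$,

$$
\hat w(\gamma)e^{5|\gamma|}\le\prod_{\mathsf e}a_{\mathsf e}e^{k|\mathsf e|}\prod_{\rm edges}(1+d)^{-4}.
$$

Set $\kappa_0=9(k+1)$. Equation (4) implies

$$
\nu:=\max_z\sum_{\mathsf e\ni z}a_{\mathsf e}e^{(k+1)|\mathsf e|}\le e^{k+1-\tau}+54\varepsilon_0.
$$

Choose $\tau$ large and then $\varepsilon_0$ small, so that $\nu\le(3r)^{-3}$. Also put $C_0=\sum_{z\in\mathbb Z^3}(1+|z|)^{-4}$, which is less than $20$.

By induction on depth, the total weight of all trees descending from an event $\mathsf e$ is at most $\exp(C_0\nu|\mathsf e|)\le e^{|\mathsf e|}$. Consequently, for every spacetime cell $z$,

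$$
\sum_{\gamma\ni z}\hat w(\gamma)e^{5|\gamma|}\le\nu. \tag{S12}
$$

Write $\gamma'\nsim\gamma$ for incompatibility. If $\gamma'\nsim\gamma$ and $|\gamma'|=n$, then $\gamma'$ comes within distance $rn$ of $\gamma$. Hence

$$
\sum_{\gamma'\nsim\gamma}\hat w(\gamma')e^{2|\gamma'|}\le|\gamma|\,\nu\sum_{n\ge1}(3rn)^3e^{-3n}\le|\gamma|. \tag{S13}
$$

Give the large polymers weight $w=0$. Equation (S13) is the hypothesis of the Kotecký–Preiss theorem [21]. That theorem states that the partition function of any set of allowed polymers equals $\exp\sum_{\mathcal C}\varphi(\mathcal C)$. The sum runs over subsets $\mathcal C$ connected by incompatibility, called clusters. The number $\varphi(\mathcal C)$ depends only on the weights and incompatibilities within $\mathcal C$, and

$$
\sum_{\mathcal C\nsim\gamma}|\varphi(\mathcal C)|\,e^{\|\mathcal C\|}\le|\gamma|,\qquad \|\mathcal C\|=\sum_{\gamma'\in\mathcal C}|\gamma'|. \tag{S14}
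$$

### E. The low-energy spectrum

Let $\Xi$ be the partition function of all small polymers. By Eq. (S14), excluding those incompatible with $\mathcal L$ multiplies $\Xi$ by a factor of modulus at most $\prod_{\gamma\in\mathcal L}e^{|\gamma|}$. Equations (S10)–(S12) now give

$$
\big|\Xi^{-1}\operatorname{Tr}e^{-m\tau H}-d_G\big|\le q\big[\exp(mL_1L_2e^{-3n_0})-1\big].
$$

Clusters with $\|\mathcal C\|\ge n_0$ contribute at most $mL_1L_2e^{-n_0}$ to $\ln\Xi$ in absolute value. Every other cluster has a time projection connected by steps of length at most $r$, so it fits in a time interval of length $L/8$. Its weight is independent of $m$, and it has exactly $m$ time translates. These clusters thus contribute a term exactly linear in $m$.

Taking absolute values, we obtain a real number $E_*$, independent of $m$, and an absolute constant $c_1>0$ such that

$$
\operatorname{Tr}e^{-m\tau(H-E_*)}=d_G+O(\vartheta),\qquad \vartheta=e^{-c_1L},\qquad L\le m\le3L. \tag{S15}
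$$

For the eigenvalues $E_n$ of $H$, put $y_n=e^{-L\tau(E_n-E_*)}$. Combining Eq. (S15) at $m=L,2L,3L$ gives

$$
\sum_ny_n(1-y_n)^2=O(\vartheta).
$$

The values $y_n\le1/2$ therefore sum to $O(\vartheta)$, and every other value is $1+O(\sqrt\vartheta)$. Since $\sum_ny_n=d_G+O(\vartheta)$, there are exactly $d_G$ values of the second kind for large $L$.

The corresponding energies lie within $O(\sqrt\vartheta)$ of $E_*$. All other energies are at least $E_*+c_1/\tau-O(1/L)$. The constant $q$, and with it the number of ancillas, affects only how large $L$ must be. This proves Proposition 3. ∎
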